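# Information Criteria Tune the Lasso Optimally in High-Dimensional Vector Autoregressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In large time series models the Lasso penalty is commonly chosen by an information criterion such as BIC. Existing theory does not support this practice, as it calls for a charge per selected variable that grows with the logarithm of the dimension. We prove that the Lasso needs no such inflation. Every charge that diverges, however slowly, and is at most logarithmic in the dimension and the sample size yields the usual optimal rates. If the charge is of smaller than logarithmic order, as in the Hannan–Quinn criterion, the selected Lasso also matches the best infeasible penalty with leading constant one. Both ranges are sharp, and AIC can lose a polynomial factor. The model may be misspecified and its errors heteroskedastic and serially correlated, yet no long-run variance, block length or mixing rate has to be estimated or supplied.

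## 1 Introduction

Large vector autoregressive (VAR) models are commonly estimated equation by equation with the Lasso [Tibshirani (1996)]. Error bounds are available under many forms of dependence; see Basu and Michailidis (2015), Kock and Callot (2015), Medeiros and Mendes (2016) and Masini et al. (2022). These bounds concern penalty levels that depend on unknown features of the process. In practice one often minimizes

$$n\ln(\text{residual variance})+a_n\times(\text{number of selected variables})$$

along the Lasso path instead. The usual charges are $a_n=2$ (AIC), $a_n=2\ln\ln n$ [HQ; Hannan and Quinn (1979)] and $a_n=\ln n$ [BIC; Schwarz (1978)].

Kock, Pedersen and Sørensen (2024) stressed that this practice comes without guarantees. They adapted the plug-in rule of Belloni et al. (2012) and proved that it attains the usual rates in correctly specified VARs, where the scores are martingale differences. For serially correlated scores one can bootstrap the penalty [Chernozhukov et al. (2021)], which requires a block length and long-run variance estimates. Both approaches aim at an upper bound on the noise, and neither is designed to find the best penalty.

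The literature on information criteria suggests that the common practice should fail. With more regressors than observations, guarantees have been obtained for charges that grow with the logarithm of the dimension [Chen and Chen (2008), Kim et al. (2012), Fan and Tang (2013), Ing (2020)]. Ordinary BIC continues to be described as unsuitable for this regime [Sadhukhan et al. (2025)].

There are positive results for independent data. With Gaussian errors and exogenous regressors, Stein's formula equates the degrees of freedom of the Lasso with its expected model size [Zou et al. (2007), Bellec and Zhang (2021)]. Flynn et al. (2013) prove efficiency of AIC-type criteria with fewer regressors than observations. Miolane and Montanari (2021) obtain optimal tuning for Gaussian designs in the proportional regime, where Bellec (2025) relates the error to the model size. Chetverikov et al. (2021) obtain nearly optimal rates for cross-validation. These arguments do not cover lagged dependent variables with serially correlated, heteroskedastic errors.

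In this paper we determine which information criteria work. Let $L$ be the logarithm of the product of the sample size and the dimensions, and let $s$ measure sparsity. We prove the following.

1. If $a_n\to\infty$ and $a_n=O(L)$, the squared error is $O(sL/n)$ simultaneously in all equations. This covers BIC and HQ, even when the dimension is exponential in a power of $n$.
2. If $a_n\to\infty$ and $a_n=o(L)$, then under further regularity conditions the loss of the selected Lasso is at most $1+\epsilon$ times that of the best candidate penalty, plus $O(L/n)$.
3. Neither range of charges can be enlarged.

The second and third results contrast with classical order selection, where AIC is loss efficient and criteria with diverging charges are in general not [Shibata (1980), Shao (1997)]. To our knowledge the first two results are new even for independent non-Gaussian observations.

The proofs rest on the following observation. A normalized score that exceeds a high threshold $\lambda$ typically does so by an amount of order $1/\lambda$. Least squares on the corresponding variable would lower the residual sum of squares by about $\lambda^2$. The Lasso fits only the excess, and gains a constant. That shrinkage offsets search is familiar from Gaussian degrees-of-freedom calculations [Tibshirani (2015)]. We prove it as an inequality along the path, for correlated regressors and dependent data. The unknown dependence affects only the constant, which any diverging charge eventually dominates.

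Our results require that the regressor covariance matrix have eigenvalues bounded from above and below, and that the search be confined to models with at most $k_n$ variables. The cap $k_n$ may be as large as $n$ divided by a power of $L$.

### Outline

Section 2 presents the model and the algorithm. Section 3 gives the assumptions and the rates. Section 4 compares the selected penalty with the best one, and Section 5 shows that the conditions on the charge are necessary. Proofs are in the appendices.

### Notation

We write $[m]=\{1,\dots,m\}$ and use $\|\cdot\|$ for the Euclidean and operator norms. For a vector $v$, the vector $v_J$ agrees with $v$ on $J$ and is zero elsewhere. We call $v$ *$m$-sparse* if it has at most $m$ nonzero entries, and we set

$$\|v\|_{(m)}=\max_{|J|\le m}\|v_J\|,\qquad \|v\|_A=(v^\top Av)^{1/2}.$$

Absolute values, positive parts and the product $\circ$ act entrywise. For a random vector $V$, let $\|V\|_r=\sup_{\|v\|=1}(\mathrm E|v^\top V|^r)^{1/r}$. Dimensions and distributions may depend on $n$, whereas constants do not. "With probability approaching one" is abbreviated w.p.a.1.

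## 2 Model and Penalization Algorithm

We observe $n$ consecutive values of a stationary process $W_t=(Y_t^\top,X_t^\top)^\top$, with responses $Y_t\in\mathbb R^p$ and regressors $X_t\in\mathbb R^d$. A VAR($q$) corresponds to $X_t=(Y_{t-1}^\top,\dots,Y_{t-q}^\top)^\top$ and $d=pq$. Direct multi-step forecasts, local projections and single regressions are other special cases.

Let $\Sigma=\mathrm E[X_0X_0^\top]$ and $\widehat\Sigma=n^{-1}\sum_{t=1}^nX_tX_t^\top$. The targets are the projection coefficients $\beta_{0i}=\Sigma^{-1}\mathrm E[X_0Y_{0,i}]$, so that

$$Y_{t,i}=X_t^\top\beta_{0i}+u_{t,i},\qquad \mathrm E[X_tu_{t,i}]=0,\qquad i\in[p].$$

No conditional mean restriction is placed on $u_{t,i}$. For $\lambda\ge0$, a Lasso estimator is any

$$\widehat\beta_i(\lambda)\in\operatorname*{argmin}_{\beta\in\mathbb R^d}\Big\{\widehat Q_i(\beta)+\frac{2\lambda}{\sqrt n}\sum_{j=1}^d\widehat\upsilon_j|\beta_j|\Big\},\qquad \widehat Q_i(\beta)=\frac1n\sum_{t=1}^n(Y_{t,i}-X_t^\top\beta)^2 .$$

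The loadings are either $\widehat\upsilon_j\equiv1$ or $\widehat\upsilon_j=\widehat\Sigma_{jj}^{1/2}$. Let $\widehat s_i(\lambda)$ be the number of nonzero entries of $\widehat\beta_i(\lambda)$.

> **Algorithm 1 (Penalization by an Information Criterion).** Fix a charge $a_n\ge0$ and a cap $k_n\in\mathbb N$. For each $i\in[p]$:
>
> **Compute** the Lasso path and the candidate set $\mathcal C_i=\{\lambda\ge0:\widehat s_i(\lambda)\le k_n\}$.
>
> **Select** any $\widehat\lambda_i\in\mathcal C_i$ at which
> $$\mathrm{IC}_i(\lambda)=n\ln\widehat Q_i\big(\widehat\beta_i(\lambda)\big)+a_n\widehat s_i(\lambda)$$
> is within one of its infimum over $\mathcal C_i$. Return $\widehat\beta_i=\widehat\beta_i(\widehat\lambda_i)$.

Some cap is unavoidable when $d\ge n$, because the criterion equals $-\infty$ at an interpolating fit. Note also that the criterion uses the residuals of the Lasso itself, without refitting.

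We measure performance by the excess mean squared error of predicting an independent copy of the process,

$$\mathcal R_i(\lambda)=\|\widehat\beta_i(\lambda)-\beta_{0i}\|_\Sigma^2 .$$

With $L=\ln(npd)$, define the sparsity numbers

$$s_i=\sum_{j=1}^d\min\Big\{1,\frac{n\beta_{0i,j}^2}{L}\Big\},\qquad s=\max\{1,s_1,\dots,s_p\}.$$

Thus $s_i$ never exceeds the number of nonzero coefficients, and it can be small even if no coefficient is zero.

## 3 Assumptions and Performance Guarantees for Algorithm 1

**Assumption 1 (Dependence).** *There are i.i.d. random elements $\{\eta_t\}$ and a measurable $G$ such that $W_t=G(\dots,\eta_{t-1},\eta_t)$. Let $W_t^{(h)}$ arise from $W_t$ by replacing $\{\eta_l:l\le t-h\}$ with independent copies. For constants $\kappa_1,\kappa_2>0$ and $\tau\in(0,1]$,*

$$\|W_0\|_8\le\kappa_1,\qquad \|W_0-W_0^{(h)}\|_4\le\kappa_1e^{-\kappa_2h^\tau}\quad\text{for all }h\in\mathbb N .$$

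This is functional dependence in the sense of Wu (2005). For fixed lag order and horizon, it holds whenever $Y_t=\sum_{h\ge0}\Psi_h\varepsilon_{t-h}$, the norms $\|\Psi_h\|$ decay geometrically, and $\{\varepsilon_t\}$ itself satisfies the two bounds. The process need not be a VAR of the fitted order, or of any order.

Assumption 1 bounds $\|\Sigma\|$ and therefore excludes pervasive factors. Kock et al. (2024) do not need such a bound for the Lasso, though they use a sparse version of it for the post-Lasso.

**Assumption 2 (Covariance).** *The smallest eigenvalue of $\Sigma$ and $\min_i\mathrm E[u_{0,i}^2]$ are at least a constant $\kappa_3>0$.*

**Assumption 3 (Growth and Sparsity).** *For some $r=r_n\ge8$ and $B=\{n(p+d)\}^{1/r}\|W_0\|_r$,*

$$sL=o(k_n)\qquad\text{and}\qquad k_nB^4L^{13+3/\tau}=o(n).$$

For jointly sub-Weibull($\alpha$) data, the choice $r=\max\{8,L\}$ gives $B=O(L^{1/\alpha})$. The sparsity may then be as large as $n$ divided by a power of $L$, and the dimension may be exponential in a power of $n$. For instance, $k_n=\lfloor n^{0.9}\rfloor$ is admissible for all $\alpha$ and $\tau$ if $s\le n^{0.8}$ and $L=n^{o(1)}$. With a sufficiently large but finite number of bounded moments, the dimension may grow polynomially. We have not optimized the power of $L$, which is larger than in Kock et al. (2024).

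**Theorem 1 (Convergence Rates for the Lasso Tuned by an Information Criterion).** *Let Assumptions 1–3 hold, and let $a_n\to\infty$ with $a_n=O(L)$. There is a constant $C$ such that, w.p.a.1, for all $i\in[p]$,*

$$\|\widehat\beta_i-\beta_{0i}\|^2+\|\widehat\beta_i-\beta_{0i}\|_\Sigma^2+\|\widehat\beta_i-\beta_{0i}\|_{\widehat\Sigma}^2\le\frac{CsL}{n},\qquad \widehat s_i(\widehat\lambda_i)\le C\Big(\frac{sL}{a_n}+\frac{L^2}{a_n^2}\Big).$$

These are the $\ell_2$ and prediction rates known for infeasible penalties. They cannot be improved when $\ln(d/s)$ is of order $L$, even for independent Gaussian data [Raskutti et al. (2011)]. In polynomial dimension, BIC selects $O(s)$ variables. If each $\beta_{0i}$ has $O(s)$ nonzero entries, the $\ell_1$ rate $s\sqrt{L/n}$ then follows from the Cauchy–Schwarz inequality.

*Remark 1 (Misspecification).* Let $p=n$, and let the series $Y_{t,j}=0.8Y_{t-2,j}+0.6\eta_{t,j}$ be driven by independent standard normal innovations. Fit a VAR(1). Then $\beta_{0i}=0$, and by Theorem 1 BIC and HQ have squared error $O(\ln n/n)$.

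On our scale, the plug-in penalty of Kock et al. (2024) is $(2.2+o(1))\sqrt{\ln n}$, and their initial loadings tend to one. Given the first series, the normalized scores of the other series in the first equation are i.i.d. normal, with variance tending to $41/9$. More than $n^{1/3}$ of them therefore exceed $2.3\sqrt{\ln n}$ w.p.a.1. By the first-order conditions and (A.2) below, the resulting squared in-sample prediction error is at least $n^{-2/3}$. So correct specification, which they assume, matters for the plug-in rule. ◇

## 4 Performance Guarantees Relative to the Best Penalty

We next compare $\widehat\lambda_i$ with the candidate that one would choose knowing both the sample and the population. Let $z_i=n^{-1/2}\sum_{t=1}^nX_tu_{t,i}$ be the normalized score.

**Assumption 4 (High-Dimensional Regime).** *For a constant $\kappa_4>0$: (1) $\min_{i,j}\mathrm E[z_{i,j}^2]\ge\kappa_4$. (2) $\ln(d/s)\ge\kappa_4L$. (3) $s^2B^4L^{8+2/\tau}=o(n)$.*

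Part (1) keeps the long-run variances away from zero. Part (2) holds, for example, in a VAR with $p\ge n$ and $s\le\sqrt n$. Part (3) asks that $s^2$ be smaller than $n$ by a logarithmic factor when the data are sub-Weibull.

**Theorem 2 (Oracle Inequality with Leading Constant One).** *Let Assumptions 1–4 hold, and let $a_n\to\infty$ with $a_n=O(L)$. For every $\epsilon>0$ there is a constant $C_\epsilon$ such that, w.p.a.1, for all $i\in[p]$,*

$$\mathcal R_i(\widehat\lambda_i)\le\Big(1+\epsilon+C_\epsilon\frac{a_n}{L}\Big)\inf_{\lambda\in\mathcal C_i}\mathcal R_i(\lambda)+C_\epsilon\frac Ln .\tag{4.1}$$

*If moreover $a_n=o(L)$, then for any nonempty sets $I_n\subseteq[p]$ with $\min_{i\in I_n}s_i\to\infty$,*

$$\max_{i\in I_n}\frac{\mathcal R_i(\widehat\lambda_i)}{\inf_{\lambda\in\mathcal C_i}\mathcal R_i(\lambda)}\xrightarrow{\ \mathrm P\ }1 .\tag{4.2}$$

HQ always satisfies the conditions on the charge for (4.2). BIC satisfies them when the dimension grows faster than every power of $n$. Neither theorem needs a minimal signal strength or an irrepresentable condition.

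*Remark 2 (Finite Samples).* The proofs require $a_n$ to exceed a constant that depends on $\kappa_1,\kappa_2,\kappa_3$ and $\tau$. Since $\ln\ln n$ grows very slowly, Theorem 2 does not imply that HQ outperforms BIC at a given sample size. ◇

## 5 Necessity of the Conditions on the Charge

**Theorem 3 (Sharpness).** *Let $p=d=n$, $X_t=Y_{t-1}$, $k_n=\lfloor n^{1/3}\rfloor$ and $\widehat\upsilon_j\equiv1$. In each of the following cases there is a sequence of correctly specified VAR(1) models that satisfies Assumptions 1–4 and has the stated property w.p.a.1.*

1. *If $a_n$ is bounded: $s=1$ and $\mathcal R_1(\widehat\lambda_1)\ge c\,n^{-2/3}/\ln n$ for a constant $c>0$.*
2. *If $\liminf_n a_n/L>0$: $s=s_1\to\infty$ and, with $a_n'=\min\{a_n,L^2\}$,*
$$\mathcal R_1(\widehat\lambda_1)\ge\max\Big\{\Big(1+\frac{a_n'}{2L}\Big)\inf_{\lambda\in\mathcal C_1}\mathcal R_1(\lambda),\ \frac{sa_n'}{2n}\Big\}.$$

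Passing to subsequences gives a characterization in this setting. The rate in Theorem 1 holds for all admissible processes if and only if $a_n\to\infty$ and $a_n=O(L)$. That rate and (4.2) both hold for all admissible processes if and only if $a_n\to\infty$ and $a_n=o(L)$.

## References

Basu, S. and Michailidis, G. (2015). Regularized estimation in sparse high-dimensional time series models. *Ann. Statist.* 43.

Bellec, P. C. (2018). The noise barrier and the large signal bias of the Lasso and other convex estimators. arXiv:1804.01230.

Bellec, P. C. (2025). The Lasso error is bounded iff its active set size is bounded away from n in the proportional regime. arXiv:2501.02601.

Bellec, P. C. and Zhang, C.-H. (2021). Second-order Stein: SURE for SURE and other applications in high-dimensional inference. *Ann. Statist.* 49.

Belloni, A., Chen, D., Chernozhukov, V. and Hansen, C. (2012). Sparse models and methods for optimal instruments with an application to eminent domain. *Econometrica* 80.

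Chen, J. and Chen, Z. (2008). Extended Bayesian information criteria for model selection with large model spaces. *Biometrika* 95.

Chernozhukov, V., Härdle, W. K., Huang, C. and Wang, W. (2021). LASSO-driven inference in time and space. *Ann. Statist.* 49.

Chetverikov, D., Liao, Z. and Chernozhukov, V. (2021). On cross-validated Lasso in high dimensions. *Ann. Statist.* 49.

Fan, Y. and Tang, C. Y. (2013). Tuning parameter selection in high dimensional penalized likelihood. *J. R. Stat. Soc. B* 75.

Flynn, C. J., Hurvich, C. M. and Simonoff, J. S. (2013). Efficiency for regularization parameter selection in penalized likelihood estimation of misspecified models. *J. Amer. Statist. Assoc.* 108.

Hannan, E. J. and Quinn, B. G. (1979). The determination of the order of an autoregression. *J. R. Stat. Soc. B* 41.

Ing, C.-K. (2020). Model selection for high-dimensional linear regression with dependent observations. *Ann. Statist.* 48.

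Kim, Y., Kwon, S. and Choi, H. (2012). Consistent model selection criteria on high dimensions. *J. Mach. Learn. Res.* 13.

Kock, A. B. and Callot, L. (2015). Oracle inequalities for high dimensional vector autoregressions. *J. Econometrics* 186.

Kock, A. B., Pedersen, R. S. and Sørensen, J. R.-V. (2024). Data-driven tuning parameter selection for high-dimensional vector autoregressions. arXiv:2403.06657.

Masini, R. P., Medeiros, M. C. and Mendes, E. F. (2022). Regularized estimation of high-dimensional vector autoregressions with weakly dependent innovations. *J. Time Series Anal.* 43.

Medeiros, M. C. and Mendes, E. F. (2016). ℓ1-regularization of high-dimensional time-series models with non-Gaussian and heteroskedastic errors. *J. Econometrics* 191.

Miolane, L. and Montanari, A. (2021). The distribution of the Lasso: Uniform control over sparse balls and adaptive parameter tuning. *Ann. Statist.* 49.

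Raskutti, G., Wainwright, M. J. and Yu, B. (2011). Minimax rates of estimation for high-dimensional linear regression over ℓq-balls. *IEEE Trans. Inform. Theory* 57.

Rudelson, M. and Vershynin, R. (2008). On sparse reconstruction from Fourier and Gaussian measurements. *Comm. Pure Appl. Math.* 61.

Sadhukhan, T., Wilms, I., Smeekes, S. and Basu, S. (2025). Autotune: Fast, accurate, and automatic tuning parameter selection for Lasso. arXiv:2512.11139.

Schwarz, G. (1978). Estimating the dimension of a model. *Ann. Statist.* 6.

Shao, J. (1997). An asymptotic theory for linear model selection. *Statist. Sinica* 7.

Shibata, R. (1980). Asymptotically efficient selection of the order of the model for estimating parameters of a linear process. *Ann. Statist.* 8.

Talagrand, M. (1996). New concentration inequalities in product spaces. *Invent. Math.* 126.

Tibshirani, R. (1996). Regression shrinkage and selection via the lasso. *J. R. Stat. Soc. B* 58.

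Tibshirani, R. J. (2015). Degrees of freedom and model search. *Statist. Sinica* 25.

van de Geer, S. (2018). On tight bounds for the Lasso. *J. Mach. Learn. Res.* 19.

Wu, W. B. (2005). Nonlinear system theory: Another look at dependence. *Proc. Natl. Acad. Sci. USA* 102.

Zaitsev, A. Yu. (1987). On the Gaussian approximation of convolutions under multidimensional analogues of S. N. Bernstein's inequality conditions. *Probab. Theory Related Fields* 74.

Zhang, C.-H. and Huang, J. (2008). The sparsity and bias of the Lasso selection in high-dimensional linear regression. *Ann. Statist.* 36.

Zou, H., Hastie, T. and Tibshirani, R. (2007). On the "degrees of freedom" of the lasso. *Ann. Statist.* 35.

---

# Supplementary Appendices

Assumptions 1–3 are in force throughout. We drop the equation index $i$; every statement made w.p.a.1 holds for all $i$ simultaneously. Positive constants $c$ and $C$ may change from line to line and do not depend on $\epsilon$, whereas $C_\epsilon$ may. Inequalities are asserted for $n$ beyond a threshold that may depend on $\epsilon$.

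If $\widehat\upsilon_j=\widehat\Sigma_{jj}^{1/2}$, we rescale the regressors so that $\Sigma_{jj}=1$. This leaves the fitted values unchanged and affects the assumptions only through constants.

Put $\mu=\sqrt n\beta_0$ and $k=k_n$. For a sufficiently large constant $C_0\ge1$, put

$$K=\lceil kL^3\rceil,\qquad h_0=C_0/\sqrt L,\qquad \varrho=C_0B^2L^{3+1/\tau}/\sqrt n .$$

Since $B\ge\sqrt{\kappa_3}$, Assumption 3 gives $K=o(n)$ and

$$K\varrho^2L^4\to0.\tag{A.1}$$

## A Auxiliary Results

### A.1 Inequalities for Independent Summands

In this subsection $\xi_1,\dots,\xi_N$ are independent, $N\le n$, and the constants are universal.

**Lemma A.1** [Talagrand (1996, Theorem 1.4)]. *Let the $\xi_l\in\mathbb R^d$ be centered, let $\mathcal U\subset\mathbb R^d$ be compact, and let $\psi$ be continuous on $\mathcal U$. Suppose $|v^\top\xi_l|\le U$ for all $v\in\mathcal U$. Set*

$$F=\sup_{v\in\mathcal U}\Big\{\sum_lv^\top\xi_l+\psi(v)\Big\},\qquad \sigma_*^2=\mathrm E\sup_{v\in\mathcal U}\sum_l(v^\top\xi_l)^2 .$$

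*Then $\mathrm P\{|F-\mathrm EF|>C(\sigma_*\sqrt x+Ux)\}\le e^{-x}$ for $x\ge1$. Moreover,*

$$\sigma_*^2\le\sup_{v\in\mathcal U}\sum_l\mathrm E(v^\top\xi_l)^2+CU\,\mathrm E\sup_{v\in\mathcal U}\Big|\sum_lv^\top\xi_l\Big| .$$

Talagrand's theorem allows uncentered summands. To include $\psi$, append $N'$ deterministic summands equal to $\psi(v)/N'$ and let $N'\to\infty$. The bound on $\sigma_*^2$ is the standard consequence of symmetrization and contraction.

**Lemma A.2** [Rudelson and Vershynin (2008, Lemma 3.8), after symmetrization]. *Let $\xi_l\in\mathbb R^d$ satisfy $\|\xi_l\|_{\ell_\infty}\le U$. With $\Gamma=\sum_l\mathrm E[\xi_l\xi_l^\top]$ and $\chi=KU^2L^4$,*

$$\mathrm E\sup_{v\ K\text{-sparse},\ \|v\|\le1}\Big|\sum_l(v^\top\xi_l)^2-v^\top\Gamma v\Big|\le C\big(\chi+\sqrt{\chi\|\Gamma\|}\big).$$

**Lemma A.3** [Zaitsev (1987, Theorem 1.1)]. *Let the $\xi_l$ be centered scalars with $|\xi_l|\le U$. Let $S$ be their sum, and let $Z$ be centered normal with the same variance. For all $x\in\mathbb R$ and $h>0$,*

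$$\mathrm P(S>x+h)\le\mathrm P(Z>x)+Ce^{-ch/U},$$

*and the same holds with $S$ and $Z$ interchanged.*

### A.2 The Population Lasso

As in van de Geer (2018), we compare the Lasso with its noiseless counterpart. For $\nu>0$, let $\theta_\nu$ minimize $\frac12\|\theta-\mu\|_\Sigma^2+\nu\|\theta\|_{\ell_1}$, and define

$$\delta_\nu=\mu-\theta_\nu,\qquad g_\nu=\Sigma\delta_\nu,\qquad b(\nu)=\|\delta_\nu\|_\Sigma,\qquad T_\nu=\{j:|g_{\nu,j}|>\nu/2\}.$$

The vector $g_\nu/\nu$ is a subgradient of the $\ell_1$ norm at $\theta_\nu$, so $\theta_\nu$ is supported in $T_\nu$. Both $\|\delta_\nu\|$ and $\|g_\nu\|$ are at most $Cb(\nu)$.

**Lemma A.4.** *(1) The function $b$ is nondecreasing and bounded by $C\sqrt n$, and $b(\nu)/\nu$ is nonincreasing. (2) $cb(\nu)^2\le\sum_j\min\{\mu_j^2,\nu^2\}\le Cb(\nu)^2$. In particular, $b(\nu)\le C\sqrt s\max\{\nu,\sqrt L\}$. (3) $|T_\nu|\le Cb(\nu)^2/\nu^2$, which is at most $k$ if $\nu\ge1$.*

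*Proof.* (1) Comparison with $\theta=0$ gives $b(\nu)^2\le\|\mu\|_\Sigma^2\le n\mathrm E[Y_{0,i}^2]$. For $\nu<\nu'$, monotonicity of subgradients gives $(\delta_\nu/\nu-\delta_{\nu'}/\nu')^\top\Sigma(\delta_{\nu'}-\delta_\nu)\ge0$. By Cauchy–Schwarz,

$$\{b(\nu')-b(\nu)\}\{b(\nu)/\nu-b(\nu')/\nu'\}\ge0,$$

which implies both monotonicity claims.

(2) Let $H=\{j:|\mu_j|>\nu\}$. Since $g_{\nu,j}\theta_{\nu,j}\ge0$,

$$b(\nu)^2=g_\nu^\top\delta_\nu\le\nu\sqrt{|H|}\,\|\delta_\nu\|+\|g_\nu\|\,\|\mu_{H^c}\|.$$

This gives the first inequality. The second holds because, for each $j$, either $\delta_{\nu,j}=\mu_j$ or $|g_{\nu,j}|=\nu$.

(3) Use $|T_\nu|\le4\|g_\nu\|^2/\nu^2$, part (2) and $sL=o(k)$. ∎

### A.3 Reduction to Independent Blocks

Let $\mathcal G=\{(1+1/L)^l:l=0,1,\dots,\lceil2L\ln n\rceil\}$. This grid has at most $3L^2$ points, and its largest point is at least $n$.

Let $\mathcal V$ consist of the scalar processes $X_{t,j}$, $Y_{t,i}$, $u_{t,i}$ and $X_t^\top\delta_\nu/b(\nu)$, for all $j$, all equations and all $\nu\in\mathcal G$ with $b(\nu)>0$. Each has the form $v^\top W_t$ with $\|v\|\le C$, and $|\mathcal V|\le CL^2(p+d)$.

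**Lemma A.5.**

1. *W.p.a.1, $\big|n^{-1/2}\sum_t(V_tV_t'-\mathrm E[V_0V_0'])\big|\le C\sqrt L$ for all $V,V'\in\mathcal V$.*
2. *For some non-random $\epsilon_n\to0$, w.p.a.1, $|v^\top(\widehat\Sigma-\Sigma)v|\le\epsilon_n\|v\|^2$ for all $K$-sparse $v$.*
3. *On an enlarged probability space there is, for each equation, a sum $\bar z$ of at most $n$ independent centered vectors with entries bounded by $\varrho$. It satisfies $\|\bar z\|_2\le C$ and $\max_{i,j}\|z_j-\bar z_j\|_2\to0$. W.p.a.1, $\|z-\bar z\|_{\ell_\infty}\le h_0$.*

*Proof.* **Step 1: Coupling.** Let $m=\lceil(20L/\kappa_2)^{1/\tau}\rceil$ and $\ell=\lceil mL^2\rceil$. Split $[n]$ into alternating long blocks of length $\ell$ and short blocks of length $m$. The first block is long and the last may be incomplete.

For $t$ in a block $I$ starting at $t_0$, define $\widetilde W_t$ by replacing $\{\eta_l:l<t_0-m\}$ with independent copies specific to $I$. Each block keeps its distribution. The long blocks become independent, and so do the short ones. Also $\|W_t-\widetilde W_t\|_4\le\kappa_1e^{-20L}$.

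For $V,V'\in\mathcal V$, put

$$\zeta_I=n^{-1/2}\sum_{t\in I}\big(\widetilde V_t\widetilde V_t'-\mathrm E[V_0V_0']\big).$$

The sum in part 1 differs from $\sum_I\zeta_I$ by at most $C\sqrt ne^{-20L}$ in $L_2$. There are at most $e^{3L}$ pairs, so w.p.a.1 all these differences are at most $1/L$.

Since $W_h^{(h)}$ is independent of $W_0$, Hölder's inequality gives $|\mathrm{Cov}(V_0V_0',V_hV_h')|\le Ce^{-\kappa_2h^\tau}$. Hence $\mathrm E\zeta_I^2\le C|I|/n$. This bound holds for any two linear forms in $W_t$ whose coefficient vectors have bounded norm.

**Step 2: Truncation.** Let $\mathcal A_I$ be the event that $|\widetilde V_t|\le B\sqrt L$ for all $V\in\mathcal V$ and $t\in I$. Markov's inequality and $r\ge8$ give

$$\mathrm P(\mathcal A_I^c)\le\frac{|I||\mathcal V|}{n(p+d)}\Big(\frac C{\sqrt L}\Big)^r\le\frac{C|I|}{nL^2}.$$

So all the $\mathcal A_I$ occur w.p.a.1. By Cauchy–Schwarz, $\sum_I|\mathrm E[\zeta_I\mathbf 1_{\mathcal A_I}]|=\sum_I|\mathrm E[\zeta_I\mathbf 1_{\mathcal A_I^c}]|\le C/L$.

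The variables $\xi_I=\zeta_I\mathbf 1_{\mathcal A_I}-\mathrm E[\zeta_I\mathbf 1_{\mathcal A_I}]$ are bounded by $\varrho$. Their variances sum to at most $C$ over the long blocks and at most $C/L^2$ over the short ones. By Bernstein's inequality and (A.1), w.p.a.1 and for all pairs, the long-block sum is at most $C\sqrt L$ in absolute value, and the short-block sum is at most $C/\sqrt L$. This proves part 1.

Let $\bar z_j$ be the sum of the $\xi_I$ over the long blocks for the pair $(X_{t,j},u_{t,i})$. The preceding bounds give everything in part 3 except the $L_2$ approximation. For that, the short blocks contribute at most $C/L$ in $L_2$, and

$$\sum_{I\text{ long}}\mathrm E[\zeta_I^2\mathbf 1_{\mathcal A_I^c}]\le\sum_{I\text{ long}}\|\zeta_I\|_4^2\,\mathrm P(\mathcal A_I^c)^{1/2}\le C\,\frac n\ell\cdot\frac{\ell^2}n\cdot\Big(\frac\ell n\Big)^{1/2}\to0 .$$

**Step 3: The Gram matrix.** Let $x_t=\widetilde X_t\mathbf 1\{\|\widetilde X_t\|_{\ell_\infty}\le B\sqrt L\}$. Replacing $X_t$ by $x_t$ changes $\widehat\Sigma$ by $o_{\mathrm P}(1)$ in operator norm. By Cauchy–Schwarz, $\|\mathrm E[x_tx_t^\top]-\Sigma\|\to0$. Within each residue class modulo $\ell+m$, the $x_t$ are independent.

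Apply Lemma A.2 to the vectors $x_t/\sqrt n$ in each class, with $\chi=KB^2L^5/n$ and $\|\Gamma\|\le C/\ell$. The resulting bounds sum to at most $C(\ell\chi+\sqrt{\ell\chi})$, which tends to zero by Assumption 3. ∎

Part 2 implies that w.p.a.1, for all $v\in\mathbb R^d$,

$$\|\widehat\Sigma v\|_{(K)}\le C\|v\|_{\widehat\Sigma},\qquad \|v\|_{\widehat\Sigma}\ge c\|v\|-C\|v\|_{\ell_1}/\sqrt K.\tag{A.2}$$

The first bound is Cauchy–Schwarz. For the second, sort the entries of $v$ by magnitude into groups of $K$. The Euclidean norms of all groups but the first sum to at most $\|v\|_{\ell_1}/\sqrt K$.

**Lemma A.6.** *Let $g,y\in\mathbb R^d$ and $J\subseteq[d]$ be non-random.*

1. *For $x\ge0$, the variable $\|((|\bar z+g|-x)_+)_J\|_{(K)}$ is within $C\sqrt L$ of its mean with probability at least $1-e^{-10L}$.*
2. *For $1\le x\le1/\varrho$, we have $\|y\circ\bar z\|\le C(\|y\|+\|y\|_{\ell_\infty}\sqrt x)$ with probability at least $1-e^{-10x}$.*

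*Proof.* (1) The variable is the supremum of $v^\top\bar z+v^\top g-x\|v\|_{\ell_1}$ over $K$-sparse $v$ supported in $J$ with $\|v\|\le1$. Apply Lemma A.1. Here $U=\sqrt K\varrho\le L^{-2}$, and $\sigma_*^2\le C$ by Lemma A.2 and (A.1).

(2) Apply Lemma A.1 with $\mathcal U=\{y\circ v:\|v\|\le1\}$ and $\psi=0$. The mean is at most $C\|y\|$. Also $U=\varrho\|y\|$ and $\sigma_*^2\le C\|y\|_{\ell_\infty}^2+C\varrho\|y\|^2$. ∎

On the event in Lemma A.5.3, the bound in part 2 carries over to $z$. Taking $x=L$ and a union bound shows that w.p.a.1, for all $\nu\in\mathcal G$,

$$\|z_{T_\nu}\|\le C\{b(\nu)/\nu+\sqrt L\},\qquad \|(g_\nu)_{T_\nu^c}\circ z\|\le C\{b(\nu)+\nu\sqrt L\}.\tag{A.3}$$

## B Main Steps in Proving Theorem 1

From now on we work on the events in Lemma A.5 and (A.3). Fix a constant $C_*$ such that $\|z\|_{\ell_\infty}\le C_*\sqrt L/4$ there. The Lasso is zero for $\lambda>C\sqrt n$, so we may assume that all candidates satisfy $\lambda\le n/4$.

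To each $\lambda\in[0,n]$ we attach the smallest $\nu\in\mathcal G$ with $\nu\ge\lambda$. We write $\delta,g,b,T$ for the population quantities at $\nu$, and set

$$\widehat\theta=\sqrt n\widehat\beta(\lambda),\qquad w=\widehat\theta-\theta_\nu,\qquad \bar\nu=\min\{\nu,\sqrt L\}.$$

Let $\widehat S$ be the support of $\widehat\theta$ and $\widehat s=|\widehat S|$. The scaled loss and the change in the residual sum of squares are

$$\mathcal E=n\mathcal R(\lambda)=\|w-\delta\|_\Sigma^2,\qquad D=n\{\widehat Q(\widehat\beta(\lambda))-\widehat Q(\beta_0)\}=\|w-\delta\|_{\widehat\Sigma}^2-2z^\top(w-\delta).$$

Let $\gamma=2$ if $\nu=1$, and $\gamma=2\nu/L$ otherwise. For some subgradient $\varsigma$ of the $\ell_1$ norm at $\widehat\theta$,

$$\|\widehat\Sigma w-(z+g-\nu\varsigma)\|_{\ell_\infty}\le\gamma.\tag{B.1}$$

To see this, write the first-order conditions as $z+\widehat\Sigma\delta-\widehat\Sigma w=\lambda\,\widehat\upsilon\circ\varsigma$. We have $\nu-\lambda\le\gamma/2$. By Lemmas A.4 and A.5.1,

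$$\lambda\max_j|\widehat\upsilon_j-1|+\|(\widehat\Sigma-\Sigma)\delta\|_{\ell_\infty}\le C(\nu+b)\sqrt{L/n}\le C\nu L\sqrt{s/n}\le\gamma/2 .$$

The master lemma bounds the stochastic error $w$ in terms of the observed model size. A union bound over models would contribute $\sqrt{\widehat sL}$. The lemma replaces this by $\sqrt{\widehat s}/\bar\nu$.

**Lemma B.1 (Master Lemma).** *Let $\omega=(\sqrt{\widehat s}+b)/\bar\nu+\sqrt L$. For some non-random $\epsilon_n\to0$, w.p.a.1, every $\lambda\in[0,n]$ with $\widehat s\le k$ satisfies:*

1. *$\|w\|\le C\omega$.*
2. *$\big|\|w-\delta\|_{\widehat\Sigma}^2-\mathcal E\big|\le\epsilon_n(b^2+\|w\|^2)$.*
3. *$|D-\mathcal E|\le\epsilon_nb^2+C\big(b\sqrt L+\omega^2+\bar\nu\omega\sqrt{\widehat s}\big)$.*
4. *$b+\|w\|\le C(\sqrt{\mathcal E}+\sqrt{sL})$.*

In particular, an overfitted Lasso gains only a constant per variable:

$$\sqrt{\widehat s}\ge b+\bar\nu\sqrt L\quad\Longrightarrow\quad|D-\mathcal E|\le C\widehat s.\tag{B.2}$$

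Three further items are needed. The first is the probabilistic input to the master lemma. The other two turn that lemma into a guarantee for Algorithm 1.

### Item 1: Spread of the Exceedances

For $\nu\in\mathcal G$, define the exceedance vector $e(x)=((|z+g|-x)_+)_{T^c}$. The next lemma says that a few coordinates cannot carry a substantial part of it.

**Lemma B.2 (Spread of the Exceedances).** *Fix $\epsilon>0$. W.p.a.1, for all $\nu\in\mathcal G$ and all $H\subseteq[d]$ with $|H|\le k$,*

$$\|e(\nu-\gamma)_H\|\le C_\epsilon\frac{\sqrt{|H|}}{\nu}+\epsilon\|e(\nu+\gamma)\|_{(K)}+C\sqrt L .$$

### Item 2: Sparsity above the Noise Level

Fix constants $c_1,C_1>0$, on which later constants may depend. Call a possibly random pair $(\lambda_0,R)$ *admissible* if

$$c_1\sqrt L\le\lambda_0\le n/2\qquad\text{and}\qquad\|(|z|-\lambda_0)_+\|_{(K)}\le R\le C_1\sqrt{sL}.$$

The following is a variant of the model size bound of Zhang and Huang (2008).

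**Lemma B.3 (Sparsity Bound).** *Fix $\epsilon\in(0,1/2)$. W.p.a.1, for all admissible pairs and all $\lambda\in[(1+\epsilon)\lambda_0,n]$,*

$$\widehat s\le C_\epsilon(b^2+R^2)/\nu^2\le C_\epsilon s\le k .$$

### Item 3: Comparison with an Admissible Penalty

**Lemma B.4 (Comparison).** *Let $a_n\to\infty$ with $a_n=O(L)$, and fix $\epsilon\in(0,1/2)$. W.p.a.1, for all admissible pairs,*

$$\mathcal E(\widehat\lambda)\le b(\lambda_0)^2+\Big(C\epsilon+\frac C{\bar\nu(\widehat\lambda)}+C_\epsilon\frac{a_n}L\Big)\{b(\lambda_0)^2+R^2\}+C_\epsilon L .$$

## C Proofs of Lemmas B.1–B.4 and Theorem 1

### C.1 Proof of Spread of the Exceedances (Lemma B.2)

If $\nu>C_*\sqrt L$, then $|z_j+g_j|\le3\nu/4\le\nu-\gamma$ for $j\notin T$, and the left side is zero. So fix $\nu\le C_*\sqrt L$. Then $\gamma+h_0\le C/\nu$. We may assume $\epsilon\le1/8$, and it suffices to prove the bound with $5\epsilon$ in place of $\epsilon$.

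Define $\bar e(x)$ as $e(x)$ with $\bar z$ in place of $z$, and let

$$f(x)=(\mathrm E\|\bar e(x)\|^2)^{1/2},\qquad \phi(x)=\mathrm E\|\bar e(x)\|_{(K)},\qquad R_0=\sqrt{kL}.$$

The function $\phi$ is continuous, nonincreasing, bounded by $f$, and eventually zero. Note that $|\bar z_j|\le n\varrho\le n$.

**Step 1: Decay in mean.** A centered normal $Z$ with variance at most $C$ satisfies $\mathrm P(Z>y+y')\le e^{-cyy'}\mathrm P(Z>y)$ for $y,y'\ge0$, as one sees by shifting its density. Let $h=\Delta/\nu$ for a large constant $\Delta$ depending on $\epsilon$.

Apply Lemma A.3 twice with shift $h_0$. By (A.1), each error term is at most $e^{-10L}$. For $y\ge\nu/2$ we obtain

$$\mathrm P(\pm\bar z_j>y+h)\le e^{-c\nu(h-3h_0)}\,\mathrm P(\pm\bar z_j>y+h_0)+2e^{-10L}.$$

Since $\nu h_0\le C$, we can choose $\Delta$ so that the exponential factor is at most $\epsilon^2$.

For $x\ge\nu$ and $j\notin T$, we have $x\mp g_j\ge\nu/2$ and

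$$\mathrm E[\bar e_j(x)^2]=\int_0^n2y\,\{\mathrm P(\bar z_j>x-g_j+y)+\mathrm P(-\bar z_j>x+g_j+y)\}\,dy .$$

Summing over $j$ and using $4dn^2e^{-10L}\le1$ gives

$$f(x+h)\le\epsilon f(x+h_0)+1,\qquad x\ge\nu.\tag{C.1}$$

**Step 2: From $f$ to $\phi$.** Suppose $x\ge\nu$ and $\phi(x)\le R_0$. By Lemma A.6.1, with probability at least $1-e^{-10L}$,

$$\|\bar e(x)\|_{(K)}\le\phi(x)+C\sqrt L<h_0\sqrt K .$$

On this event fewer than $K$ entries of $\bar e(x)$ exceed $h_0$, so $\|\bar e(x+h_0)\|\le\|\bar e(x)\|_{(K)}$. Off this event, $\|\bar e(x+h_0)\|^2\le dn^2$. Hence

$$\phi(x)\le R_0\quad\Longrightarrow\quad f(x+h_0)\le\phi(x)+C\sqrt L.\tag{C.2}$$

With (C.1), this shows that $\phi(x)\le R_0$ implies $\phi(x+h)\le\epsilon\phi(x)+C\sqrt L$.

**Step 3: A bound with high probability.** Let $x=\nu+\gamma+h_0$. We claim that with probability at least $1-2e^{-10L}$,

$$\|\bar e(x+h)\|_{(k)}\le5\epsilon\|\bar e(x)\|_{(K)}+C\sqrt L.\tag{C.3}$$

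Let $x_0$ be the smallest number at least $x$ with $\phi(x_0)\le R_0$. Apply Lemma A.6.1 at $x_0$ and $x_0+h$. If $x_0=x$, then (C.3) follows from Step 2.

Otherwise $\phi(x_0)=R_0$. As $\sqrt L=o(R_0)$, Step 2 gives

$$\|\bar e(x_0)\|_{(K)}\ge R_0/2,\qquad \|\bar e(x_0+h)\|_{(K)}\le2\epsilon R_0\le R_0/4 .$$

Let $N$ be the minimum of $K$ and the number of positive entries of $\bar e(x_0)$. The two norms differ by at most $h\sqrt N$, so $\sqrt N\ge R_0/(4h)$. Therefore

$$\|\bar e(x)\|_{(K)}\ge\max\{R_0/2,\ (x_0-x)R_0/(4h)\}.$$

It follows that

$$\|\bar e(x+h)\|_{(k)}\le2\epsilon R_0+(x_0-x)\sqrt k\le(4\epsilon+4h/\sqrt L)\,\|\bar e(x)\|_{(K)}.$$

Since $h\le\Delta$, this proves (C.3).

**Step 4: Conclusion.** By a union bound, (C.3) holds w.p.a.1 for all equations and all grid points under consideration. Entrywise, $\bar e(x)\le e(\nu+\gamma)$ and $e(\nu-\gamma)\le\bar e(x+h)+h+2\gamma+2h_0$. As $h+2\gamma+2h_0\le C_\epsilon/\nu$, the lemma follows. ∎

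### C.2 Proof of Master Lemma (Lemma B.1)

The vector $w$ is supported in $T\cup\widehat S$ and is therefore $2k$-sparse. By (B.1), (A.2) and Lemma A.5.2,

$$\|e(\nu+\gamma)\|_{(K)}\le\|\widehat\Sigma w\|_{(K)}\le C\|w\|.\tag{C.4}$$

For $j\in T$, monotonicity of subgradients gives $w_j(g_j-\nu\varsigma_j)\le0$. For $j\notin T$ we have $w_j=\widehat\theta_j$, so $w_j\varsigma_j=|w_j|$. Thus (B.1) yields

$$w_j(\widehat\Sigma w)_j\le\begin{cases}|w_j|\,(|z_j|+\gamma),&j\in T,\\ |w_j|\,e_j(\nu-\gamma),&j\notin T.\end{cases}$$

Lemma A.4.3 and (A.3) give $\|z_T\|+\gamma\sqrt{|T|}\le C(b/\bar\nu+\sqrt L)$. Sum the last display over an arbitrary $H\subseteq[d]$, and apply Lemma B.2 to $H\cap\widehat S$. Using (C.4), we obtain

$$w_H^\top\widehat\Sigma w\le\|w_H\|\Big\{C\Big(\frac b{\bar\nu}+\sqrt L\Big)+C_\epsilon\frac{\sqrt{|H\cap\widehat S|}}{\nu}+C\epsilon\|w\|\Big\}.\tag{C.5}$$

For $H=[d]$ the left side is at least $c\|w\|^2$. Fixing a small $\epsilon$ proves part 1.

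Lemma A.5.1 gives

$$|\delta^\top(\widehat\Sigma-\Sigma)\delta|\le Cb^2\sqrt{L/n},\qquad |w^\top(\widehat\Sigma-\Sigma)\delta|\le Cb\|w\|\sqrt{kL/n},\qquad |z^\top\delta|\le Cb\sqrt L .$$

The first two bounds and Lemma A.5.2 prove part 2.

By (B.1), $|z_j|\le|(\widehat\Sigma w)_j|+4\nu$ for every $j$. Also $|z_j|\le C\sqrt L$. Hence $\|z_{\widehat S}\|\le C(\|w\|+\bar\nu\sqrt{\widehat s})$, and

$$|z^\top w|\le(\|z_T\|+\|z_{\widehat S}\|)\,\|w\|\le C\big(\omega^2+\bar\nu\omega\sqrt{\widehat s}\big).$$

This proves part 3.

For part 4, note that $\|w\|\le C(b+\sqrt{\mathcal E})$, so it suffices to bound $b$. If $\nu\le C_*\sqrt L$, then $b\le C\sqrt{sL}$ by Lemma A.4. Otherwise $e(\nu-\gamma)=0$, and the argument for part 1 gives $\|w\|\le C(b/\sqrt L+\sqrt L)$. Since $b\le\sqrt{\mathcal E}+C\|w\|$, we get $b\le C(\sqrt{\mathcal E}+\sqrt L)$. ∎

### C.3 Proof of Sparsity Bound (Lemma B.3)

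Let $y=(|z|-\lambda_0)_++|g|$ and $R'=R+b$. Then $\|y\|_{(K)}\le CR'$. By Lemma A.4 and admissibility, $R'/\nu\le C\sqrt s$.

The set $U=\{j:y_j>\epsilon\nu/8\}$ contains $T$, and $\min\{|U|,K\}\le C_\epsilon R'^2/\nu^2<K$. Hence $|U|\le C_\epsilon R'^2/\nu^2$.

We have $\nu-\gamma-\lambda_0\ge\epsilon\nu/4$ and $|z_j+g_j|\le\lambda_0+y_j$. So (B.1) gives

$$\operatorname{sign}(w_j)\,(\widehat\Sigma w)_j\le-\epsilon\nu/8\qquad\text{for }j\in\widehat S\setminus U,\tag{C.6}$$

and $|(\widehat\Sigma w)_j|\le y_j+3\nu\le C_\epsilon y_j$ for $j\in U$. Multiplying by $|w_j|$ and summing,

$$\|w\|_{\widehat\Sigma}^2+\frac{\epsilon\nu}8\|w_{U^c}\|_{\ell_1}\le C_\epsilon R'\|w\|.$$

Therefore $\|w\|_{\ell_1}\le C_\epsilon\sqrt s\,\|w\|$. Since $s=o(K)$, (A.2) gives $\|w\|\le C\|w\|_{\widehat\Sigma}$, and then $\|w\|_{\widehat\Sigma}\le C_\epsilon R'$.

Finally, (C.6) and (A.2) give $\min\{|\widehat S\setminus U|,K\}\le C_\epsilon R'^2/\nu^2<K$. Adding the bound on $|U|$ completes the proof. ∎

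### C.4 Proof of Comparison (Lemma B.4)

**Step 1: Linearizing the criterion.** We have $b\le C\sqrt n$ and $b^2/\bar\nu^2\le C\max\{sL,n/L\}$. Lemma B.1.3 thus gives $D\ge-o(n)$ uniformly over candidates. Every candidate therefore satisfies

$$c\le\widehat Q(\beta_0)-o(1)\le\widehat Q(\widehat\beta(\lambda))\le\widehat Q(0)\le C .$$

By the mean value theorem, for each candidate $\lambda$ there is a $\widetilde Q$ between $\widehat Q(\beta_0)-o(1)$ and $\widehat Q(0)$ such that

$$D(\widehat\lambda)+\widetilde Qa_n\widehat s(\widehat\lambda)\le D(\lambda)+\widetilde Q\{a_n\widehat s(\lambda)+1\}.\tag{C.7}$$

This step holds for any charge $a_n\ge0$.

**Step 2: Large penalties.** Let $\lambda^+=(1+\epsilon)\lambda_0$. By Lemma B.3, every $\lambda\in[\lambda^+,n]$ has $\widehat s\le k$, and

$$\bar\nu\sqrt{\widehat s}\le C_\epsilon(b+R),\qquad \omega\le C_\epsilon(b+R)/\sqrt L+\sqrt L .$$

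Also $|\mathcal E-b^2|\le C(b\|w\|+\|w\|^2)$. Lemma B.1 and Young's inequality now give

$$|\mathcal E-b^2|+|D-b^2|\le\epsilon(b^2+R^2)+C_\epsilon L,\qquad\lambda\in[\lambda^+,n].\tag{C.8}$$

By Lemma A.4.1, the bias at the grid point of $\lambda^+$ is at most $(1+2\epsilon)b(\lambda_0)$. Using $\lambda^+$ in (C.7) yields

$$D(\widehat\lambda)+ca_n\widehat s(\widehat\lambda)\le\mathcal T:=b(\lambda_0)^2+\Big(C\epsilon+C_\epsilon\frac{a_n}L\Big)\{b(\lambda_0)^2+R^2\}+C_\epsilon L.\tag{C.9}$$

**Step 3: Three cases.** All quantities now refer to $\widehat\lambda$.

*Case (i): $\widehat\lambda\ge\lambda^+$.* Since $D\le\mathcal T$, (C.8) gives $\mathcal E\le(1+C\epsilon)\mathcal T+C\epsilon R^2+C_\epsilon L$.

*Case (ii): $\widehat\lambda<\lambda^+$ and $\sqrt{\widehat s}\ge b+\bar\nu\sqrt L$.* By (B.2), (C.9) and $a_n\to\infty$, we have $\mathcal E+ca_n\widehat s/2\le\mathcal T$.

*Case (iii): $\widehat\lambda<\lambda^+$ and $\sqrt{\widehat s}<b+\bar\nu\sqrt L$.* Now $\omega\le2(b/\bar\nu+\sqrt L)$. By monotonicity, $b\le(1+2\epsilon)b(\lambda_0)$. Hence

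$$\sqrt{\mathcal E}\le b+C\|w\|\le(1+C/\bar\nu)(1+2\epsilon)\,b(\lambda_0)+C\sqrt L .$$

Each case implies the asserted bound. ∎

### C.5 Proof of Theorem 1

The pair $(C_*\sqrt L,0)$ is admissible with $c_1=C_*$, and $b(C_*\sqrt L)^2\le CsL$. Lemma B.4 with $\epsilon=1/4$ gives $\mathcal E(\widehat\lambda)\le CsL$. The Euclidean bound follows from Assumption 2. The in-sample bound follows from parts 2 and 4 of Lemma B.1.

For the model size, return to the three cases above, now with $\mathcal T\le CsL$. In case (i), $\widehat s\le Cs$ by Lemma B.3. In case (ii), $\widehat s\le CsL/a_n$. In case (iii), Lemma B.1.3 and (C.9) give

$$a_n\widehat s\le CsL+C\sqrt{\widehat s}\,(\sqrt{sL}+L).$$

Each of these implies $\widehat s\le C(sL/a_n+L^2/a_n^2)$. ∎

## D Proof of Theorem 2

We now add Assumption 4. Two further facts are needed. First, a penalty with small loss is at least of order $\sqrt L$. This is a dependent-data analogue of the noise barrier of Bellec (2018). Second, the stochastic error cannot cancel an appreciable part of the bias.

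**Lemma D.1 (Noise Barrier).** *For a sufficiently small constant $c_1>0$, w.p.a.1, $\|(|z|-c_1\sqrt L)_+\|_{(K)}\ge L\sqrt s$.*

*Proof.* Define $f$ and $\phi$ as in Section C.1, but with $g=0$ and $T=\emptyset$. The proof of (C.2) is unchanged. Let $x=c_1\sqrt L+h_0$.

By Assumption 4.1 and Lemma A.5.3, $\mathrm{Var}(\bar z_j)\ge\kappa_4/2$. For small $c_1$, Lemma A.3 therefore gives $\mathrm P(\bar z_j>x+h_0+1)\ge e^{-\kappa_4L/2}$. By Assumption 4.2,

$$f(x+h_0)^2\ge de^{-\kappa_4L/2}\ge se^{\kappa_4L/2}.$$

By (C.2) and $sL=o(k)$, we get $\phi(x)\ge\min\{R_0,\,f(x+h_0)-C\sqrt L\}\ge2L\sqrt s$. Lemmas A.6.1 and A.5.3 complete the proof. ∎

**Lemma D.2 (No Cancellation).** *Fix $C_2>0$ and $\epsilon\in(0,1/2)$. W.p.a.1, every candidate with $\mathcal E\le C_2sL$ has $\nu\ge c_1\sqrt L/2$ and*

$$b^2+\|w\|_\Sigma^2\le(1+\epsilon)\mathcal E+C_\epsilon L .$$

*Moreover, $(\nu+\gamma,\ C(b+\|w\|))$ is an admissible pair, with a constant $C_1$ that does not depend on $\epsilon$.*

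*Proof.* By (B.1), (C.4) and Lemma B.1.4,

$$\|(|z|-\nu-\gamma)_+\|_{(K)}\le C(b+\|w\|)\le C\sqrt{sL}.$$

Lemma D.1 then forces $\nu+\gamma\ge c_1\sqrt L$. This proves admissibility and the lower bound on $\nu$.

Since $\mathcal E=b^2-2g^\top w+\|w\|_\Sigma^2$ and $\epsilon$ is arbitrary, it remains to show that

$$|g^\top w|\le C\epsilon(b^2+\|w\|^2)+C_\epsilon L.\tag{D.1}$$

Let $A=\{j:|z_j|>\nu/4\}$ and $H_0=T\cup(\widehat S\setminus A)$. Then $w$ is supported in $H_0\cup A$. For $j\in H_0\setminus T$, (B.1) gives $|(\widehat\Sigma w)_j|\ge\nu/8$. Hence

$$|H_0|\le C(b^2+\|w\|^2)/L\le Cs.\tag{D.2}$$

We show that $w$ is small on $H_0$ and that $g$ is small on $A\setminus T$.

**Step 1: A uniform bound over sparse directions.** For an $M$-sparse unit vector $v$, define $y(v)$ by

$$y_j(v)=\min\{|(\Sigma v)_j|,\ \epsilon/\sqrt M\}.$$

For any fixed constant $C_3$, w.p.a.1,

$$\|y(v)\circ z\|\le C\epsilon\sqrt L\qquad\text{for all }M\le C_3s\text{ and all such }v,\tag{D.3}$$

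where $C$ does not depend on $C_3$. Indeed, the $M$-sparse unit vectors have a $1/n$-net with at most $(3nd)^M\le e^{2ML}$ points. Assumption 4.3 gives $ML\le1/\varrho$. Lemma A.6.2 with $x=ML$ and a union bound over the nets, $M$ and the equations give the bound $C(1+\epsilon\sqrt L)$ on the nets. Passing to all $v$ adds at most $C\|z\|_{\ell_\infty}/n$.

Let $J(v,M)=\{j:|(\Sigma v)_j|>\epsilon/\sqrt M\}$. Then (D.3) and the definition of $A$ give

$$|J(v,M)|\le CM/\epsilon^2,\qquad \|(\Sigma v)_{A\setminus J(v,M)}\|\le\frac4\nu\|y(v)\circ z\|\le C\epsilon.\tag{D.4}$$

**Step 2: $w$ is small on $H_0$.** We claim that

$$\|w_{H_0}\|\le C\epsilon(b+\|w\|)+C\sqrt L.\tag{D.5}$$

We may assume $w_{H_0}\ne0$. For $0\le l<\lceil\epsilon^{-2}\rceil$, define recursively

$$H_{l+1}=H_l\cup J\big(w_{H_l}/\|w_{H_l}\|,\,|H_l|\big).$$

All these sets have size at most $C_\epsilon|H_0|$, so Step 1 applies with a suitable $C_3$. The increments are disjoint. Hence some $l$ satisfies $\|w_{H_{l+1}\setminus H_l}\|\le\epsilon\|w\|$. Write $H=H_l$ and $H'=H_{l+1}$.

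The vector $w_{H'^c}$ is supported in $A\setminus H'$. By (D.4),

$$w_H^\top\Sigma w=\|w_H\|_\Sigma^2+w_H^\top\Sigma w_{H'\setminus H}+w_H^\top\Sigma w_{H'^c}\ge c\|w_H\|^2-C\epsilon\|w_H\|\,\|w\|.$$

By Lemma A.5.2, the same lower bound holds with $\widehat\Sigma$ in place of $\Sigma$. Combining it with (C.5) gives

$$\|w_H\|\le C\epsilon\|w\|+C(b/\sqrt L+\sqrt L)+C_\epsilon\sqrt{|H_0|/L}.$$

By (D.2), the last term is at most $C_\epsilon(b+\|w\|)/L$. Since $H_0\subseteq H$, (D.5) follows.

**Step 3: $g$ is small on $A\setminus T$.** By (A.3),

$$\|g_{A\setminus T}\|\le\frac4\nu\|g_{T^c}\circ z\|\le C(b/\sqrt L+\sqrt L).$$

Finally, $|g^\top w|\le\|g\|\,\|w_{H_0}\|+\|g_{A\setminus T}\|\,\|w\|$. Together with (D.5) and Young's inequality, this proves (D.1). ∎

*Proof of Theorem 2.* By Theorem 1, $\mathcal E(\widehat\lambda)\le C_2sL$ w.p.a.1 for some constant $C_2$. Lemma D.2 then gives $\bar\nu(\widehat\lambda)\ge c\sqrt L$.

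Let $\lambda$ be any candidate with $\mathcal E(\lambda)\le\mathcal E(\widehat\lambda)$; only these matter for the infimum. Lemma D.2 provides an admissible pair $(\lambda_0,R)$ with $\lambda_0=(1+2/L)\nu$. By that lemma and Lemma A.4.1,

$$b(\lambda_0)^2\le(1+2\epsilon)\mathcal E(\lambda)+C_\epsilon L,\qquad R^2\le C\mathcal E(\lambda)+C_\epsilon L .$$

Lemma B.4 now gives

$$\mathcal E(\widehat\lambda)\le(1+C\epsilon+C_\epsilon a_n/L)\,\mathcal E(\lambda)+C_\epsilon L .$$

Taking the infimum over $\lambda$ and renaming $\epsilon$ proves (4.1).

For the same candidates, Lemma A.4.2 and $\nu\ge c\sqrt L$ give $b^2\ge cs_iL$. Lemma D.2 with $\epsilon=1/4$ thus yields $n\inf_{\lambda\in\mathcal C_i}\mathcal R_i(\lambda)\ge(cs_i-C)L$. The remainder in (4.1) is therefore negligible uniformly over $i\in I_n$, and (4.2) follows. ∎

## E Proof of Theorem 3

Here $L=3\ln n$. Let $\{\xi_t\}$ be i.i.d. $N(0,I_n)$. Both examples below are finitely dependent and jointly sub-Gaussian. Their errors are martingale differences with conditional variances bounded away from zero, and they have $s=O(L)$ and $\|\Sigma-I\|=O(L^3/n)$. So Assumptions 1–4 hold. We consider the first equation, and all statements hold w.p.a.1.

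In both examples $\widehat Q(\beta_0)$ and $\widehat Q(0)$ tend to one. Hence (C.7) holds with $\widetilde Q=1+o(1)$.

The first-order conditions say that $\widehat\theta$ is obtained by soft thresholding $\mu+z+\zeta$ at level $\lambda$, where $\zeta=(\widehat\Sigma-I)(\mu-\widehat\theta)$. In both examples $\mu$ is $k$-sparse with $\|\mu\|_{\ell_\infty}\le L$. If $\widehat\theta$ is $k$-sparse, Lemma A.5.1 gives $\|\zeta\|_{\ell_\infty}\le Ck\sqrt{L/n}\,(L+\|\zeta\|_{\ell_\infty})$. Therefore

$$\|\zeta\|_{\ell_\infty}\le n^{-1/7}.\tag{E.1}$$

The same bound applies to the Lasso restricted to a set $U$ of at most $k$ variables. Suppose that $|\mu_j+z_j|<\lambda-n^{-1/7}$ for all $j\notin U$. Then the restricted solution satisfies the full first-order conditions, strictly outside $U$. As $\widehat\Sigma$ is positive definite on $U$, it is the unique Lasso solution.

**Part 1.** Let $\bar a=\sup_na_n$ and $N=450(\bar a+2)$. Let $\{\pi_t\}$ be i.i.d. Bernoulli$(1/N)$, independent of $\{\xi_t\}$, and set

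$$Y_t=v_t\xi_t,\qquad v_t^2=(1+N\pi_{t-1}+N\pi_{t-2})/3 .$$

Then $\Sigma=I$ and all coefficients vanish. Given $\{v_t\}$ and the first series, $z_2,\dots,z_n$ are i.i.d. $N(0,\widehat\sigma^2)$, where

$$\widehat\sigma^2=n^{-1}\sum_tv_{t-1}^2Y_{t,1}^2\xrightarrow{\ \mathrm P\ }\mathrm E[v_0^2v_1^2]\ge N/9 .$$

Let $x$ solve $\mathrm P(|N(0,1)|>x)=k/(10n)$. Put $\lambda=\widehat\sigma x$ and $h=\widehat\sigma/x$. By the Gaussian tail formula and Chebyshev's inequality, for each fixed $y$,

$$\#\{j:|z_j|>\lambda+yh\}=\{e^{-y}+o_{\mathrm P}(1)\}\,k/10 .$$

Taking $y=-1$ and $U=\{j:|z_j|>\lambda-h\}$ shows that $\widehat s(\lambda)\le k/3$. Taking $y=2$ and using (E.1) shows that $\|\widehat\theta\|_{\ell_1}\ge hk/100$. By the first-order conditions,

$$-D(\lambda)=\|\widehat\theta\|_{\widehat\Sigma}^2+2\lambda\|\widehat\theta\|_{\ell_1}\ge\widehat\sigma^2k/50\ge(\bar a+2-o(1))\,k .$$

So (C.7) gives $D(\widehat\lambda)\le-k$. At $\widehat\lambda$ it follows that $k\le2z^\top\widehat\theta\le C\sqrt{kL}\,\|\widehat\theta\|$. Thus $\mathcal E(\widehat\lambda)\ge ck/L$, as claimed.

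**Part 2.** Let $s_0=\lceil\ln n\rceil$, $S=\{2,\dots,s_0+1\}$ and $\mu_0=(2\ln n+a_n'/2)^{1/2}$. Set

$$Y_{t,1}=\frac{\mu_0}{\sqrt n}\sum_{j\in S}Y_{t-1,j}+\xi_{t,1},\qquad Y_{t,j}=\xi_{t,j}\quad(j\ge2).$$

Then $2s_0/3\le s=s_1\le s_0$. Fix $\epsilon\in(0,1/2)$ such that $12\epsilon\ln n\le a_n'$ for all large $n$.

Given $\{\xi_{t,1}\}$, the scores $z_2,\dots,z_n$ are i.i.d. normal with variance tending to one, and $z_1=O_{\mathrm P}(1)$. Hence $\|z\|_{\ell_\infty}^2=(2+o(1))\ln n$ and $\|z_S\|_{\ell_\infty}=o(\sqrt L)$. Also, at least $n^{\epsilon/3}$ indices outside $S$ have $z_j^2>(2-\epsilon)\ln n$.

At $\lambda=\|z\|_{\ell_\infty}+1$ the Lasso is supported in $S$. By (E.1),

$$\inf_{\lambda\in\mathcal C_1}\mathcal E(\lambda)\le(2+o(1))\,s_0\ln n.\tag{E.2}$$

Comparing $\widehat\lambda$ with the zero estimator in (C.7) gives, at $\widehat\lambda$,

$$D+(1-o(1))\,a_n'\widehat s\le(1+o(1))\,s_0\mu_0^2.\tag{E.3}$$

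If $\widehat\lambda^2\le(2-2\epsilon)\ln n$, then $\widehat s\ge n^{\epsilon/3}$. As $b\le CL^{3/2}$, (B.2) gives $D\ge-C\widehat s$, which contradicts (E.3). So $\widehat\lambda^2>(2-2\epsilon)\ln n$.

Next suppose that $S\subseteq\widehat S$. Then $\widehat\lambda\le CL$, and the first-order conditions give

$$D=\sum_{j\in\widehat S}\big\{\widehat\lambda^2-z_j^2-\zeta_j(z_j+\widehat\lambda\varsigma_j)\big\}=\sum_{j\in\widehat S}\big\{\widehat\lambda^2-z_j^2+o(1)\big\}.$$

Each $j\in\widehat S\setminus S$ contributes at least $-3\epsilon\ln n+(1-o(1))a_n'\ge0$ to the left side of (E.3). Each $j\in S$ contributes at least $2\ln n+(3/4-o(1))a_n'$. This again contradicts (E.3).

Some $j\in S$ is therefore inactive, so $\widehat\lambda\ge\mu_0-o(\sqrt L)$. By (E.1), $|\widehat\theta_j|=o(\sqrt L)$ uniformly over $j\in S$. Hence

$$\mathcal E(\widehat\lambda)\ge(1-o(1))\,s_0\,(2\ln n+a_n'/2).$$

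Choose the $o(1)$ term as $\mu_0^{-1}o(\sqrt L)$, which the preceding bound allows. This lower bound, (E.2) and $L=3\ln n$ give the asserted comparison with the best candidate.

For the remaining bound $\mathcal E(\widehat\lambda)\ge sa_n'/2$, we sharpen the last estimate when $a_n'$ is large. If $a_n'\le L^{5/4}$, then $\|z_S\|_{\ell_\infty}\le C\sqrt{\ln L}$ gives $|\widehat\theta_j|\le C\sqrt{\ln L}$ on $S$. Since $\mu_0\sqrt{\ln L}=o(L)$,

$$(\mu_0-\widehat\theta_j)^2\ge\mu_0^2-o(L)\ge a_n'/2\qquad\text{for all }j\in S .$$

If $a_n'>L^{5/4}$, then $\widehat\lambda\ge\mu_0-C\sqrt{\ln L}>\|z\|_{\ell_\infty}+1$, so $\widehat S\subseteq S$. Relative to the zero estimator, $D$ is lower by at most $2(z+\widehat\Sigma\mu)^\top\widehat\theta\le C\widehat s\,\mu_0\sqrt{\ln L}=o(a_n')\,\widehat s$. So (C.7) forces $\widehat s=0$, and $\mathcal E(\widehat\lambda)=s_0\mu_0^2$. In both cases $\mathcal E(\widehat\lambda)\ge s_0a_n'/2\ge sa_n'/2$. ∎
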